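\documentclass[reqno]{amsproc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{note}[theorem]{Note}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\saw}[1]{(\!(#1)\!)}
\newcommand{\topic}[1]{\medskip\noindent$\bullet$ \textbf{#1}.}
\newcommand{\step}[1]{\smallskip\noindent$\rhd$ \textsc{#1}.}
\DeclareMathOperator{\age}{age}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\CycP}{CycP}
\DeclareMathOperator{\SL}{SL}
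\DeclareMathOperator{\Imag}{Im}

\begin{document}

\title[Sharp Upper Bounds for Gorenstein AQ-Singularities]{Sharp Upper Bounds for\\ Gorenstein Abelian Quotient Singularities\\ Admitting Crepant Resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
How large can a finite abelian subgroup $G$ of $\SL(r,\C)$ with $j$ junior elements be, if $\C^r/G$ has a crepant resolution? Dais, Henk and Ziegler conjectured an upper bound in terms of cyclic polytopes and proved it for $r=4$. We prove a stronger inequality in all dimensions, assuming only their Hilbert basis condition. We also prove their Upper Bound Conjecture for triangulations of a simplex. We then determine the exact maximum of $|G|$, and all groups attaining it, for all $r$ and all $j\geq cr$, where $c$ is an absolute constant. As $j\to\infty$, this maximum is smaller than the conjectured bound by the factor $m^m/m!$, where $m=\lfloor r/2\rfloor$. The range $j\geq cr$ is optimal up to the value of $c$.
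\end{abstract}

\maketitle

\section{Introduction}\label{INTRO}

\noindent Let $G$ be a finite abelian subgroup of $\SL(r,\C)$, which we take to be diagonal. The McKay correspondence computes the cohomology of a crepant resolution of $\C^r/G$ from $G$. For $r\geq4$ such a resolution need not exist, and the \textit{Existence Problem} asks for the groups which have one. This paper concerns the necessary conditions of Dais, Henk and Ziegler \cite{DHZ}. For constructions of resolutions see \cite[\S\S5,7,8]{DHZ} and \cite{SS}. All resolutions below are torus-equivariant.

\topic{The junior simplex}
Put $[r]=\{1,\dots,r\}$. If $g\in G$ has the diagonal entries $e^{2\pi\sqrt{-1}\gamma_i}$, with $0\leq\gamma_i<1$, we set
\[
n_g=(\gamma_1,\dots,\gamma_r),\qquad \age(g)=\sum_i\gamma_i,\qquad \supp(g)=\{i\in[r]\mid\gamma_i\neq0\}.
\]
The \textit{height} of $g$ is $\hgt(g)=|\supp(g)|$. Elements of age $1$ are called \textit{junior}. We denote the set of junior elements by $J$, their number by $j$, and the number of those of height $k$ by $b_k$.

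With respect to the lattice $N_G=\Z^r+\sum_g\Z n_g$, the \textit{junior simplex} $\mathfrak{s}_G=\operatorname{conv}(e_1,\dots,e_r)$ has $r+j$ lattice points and normalized volume $|G|$. Crepant resolutions of $\C^r/G$ correspond to basic (i.e., unimodular) triangulations of $\mathfrak{s}_G$. Each of them has $j$ exceptional prime divisors and Euler number $|G|$; see \cite[\S4]{DHZ}.

\topic{The two existence criteria}
Suppose that $\mathfrak{s}_G$ has a basic triangulation. By the first criterion \cite[Thm.~6.1]{DHZ}, the Hilbert basis of the positive orthant is $\mathfrak{s}_G\cap N_G$. Equivalently:
\begin{equation}
\boxed{\ \text{For every } g\in G,\ n_g \text{ is a sum of } \age(g) \text{ vectors } n_u \text{ with } u\in J.\ }\tag{H}\label{H}
\end{equation}
The second criterion compares $|G|$ with the number of facets of the $r$-dimensional cyclic polytope with $r+j$ vertices, which is
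\begin{equation}\label{CYC}
\mathfrak{f}_{r-1}(\CycP_r(r+j))=\binom{j+\lfloor r/2\rfloor}{j}+\binom{j+\lfloor (r-1)/2\rfloor}{j}.
\end{equation}

\begin{conjecture}[{\cite[Conj.~9.1]{DHZ}}]\label{CONJ}
If $r\geq4$ and $\mathfrak{s}_G$ has a basic triangulation, then
\begin{equation}\label{DHZB}
|G|\leq\mathfrak{f}_{r-1}(\CycP_r(r+j))-\sum_{k=2}^{r-1}(r-k)\,b_k-1.
\end{equation}
\end{conjecture}

\noindent In \cite[Thm.~9.3]{DHZ} this is proved for $r=4$, and for $r\geq5$ with the coefficients $r-k$ replaced by $1$. The same bound is conjectured in \cite[Conj.~A.20]{DHZ} for the number of facets of an arbitrary geometric triangulation of a simplex, and is proved there for tetrahedra.

\topic{Related bounds}
Every lattice simplex is lattice equivalent to a junior simplex, and \eqref{H} is its \textit{integer decomposition property}. Heged\"us \cite{Heg} bounded the volume of lattice polytopes with this property in terms of the number of lattice points. Neither these bounds nor the recent restrictions on $h$-vectors of simplicial balls in \cite{GMN} involve the individual numbers $b_k$. The volume bounds of Hensley \cite{Hen} and Lagarias--Ziegler \cite{LZ} require an interior lattice point, which the extremal simplices found below do not have.

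\topic{New results}
Let $U$ be a finite set in which every member $u$ comes with a support $\supp(u)\subseteq[r]$ of size at least $2$. For $A\subseteq U$ put $k(A)=\bigl|\bigcup_{u\in A}\supp(u)\bigr|$, and define
\begin{equation}\label{PHI}
\Phi(U):=1+\sum_{\varnothing\neq A\subseteq U}\left[\binom{\lfloor k(A)/2\rfloor}{|A|}+\binom{\lfloor (k(A)-1)/2\rfloor}{|A|}\right].
\end{equation}

\begin{theorem}[Second Existence Criterion in all dimensions]\label{THMA}
If $r\geq4$ and $G$ satisfies \eqref{H}, then
\[
\boxed{\ |G|\ \leq\ \Phi(J)\ \leq\ \mathfrak{f}_{r-1}(\CycP_r(r+j))-\sum_{k=2}^{r-1}(r-k)\,b_k-1.\ }
\]
The second inequality is strict if some facet of $\mathfrak{s}_G$ contains two of the points $n_u$, $u\in J$.
\end{theorem}

\noindent Thus Conjecture \ref{CONJ} is true, and the second criterion is a consequence of the first. The conjecture on triangulations is true as well (Theorem \ref{UBT}).

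The bound \eqref{DHZB} is, however, not optimal, even in its leading term. To state the optimal one, put $m=\lfloor r/2\rfloor$ and
\begin{equation}\label{MRJ}
M_r(j):=\max_{j_1+\dots+j_m=j}
\begin{cases}
(j_1+1)(j_2+1)\cdots(j_m+1), & r \text{ even},\\
(2j_1+1)(j_2+1)\cdots(j_m+1), & r \text{ odd},
\end{cases}
\end{equation}
where the $j_a$ are non-negative integers. A \textit{product} of groups always means a product acting on disjoint sets of coordinates.

\begin{theorem}[The optimal bound]\label{THMB}
There is an absolute constant $c$ with the following property. If $r\geq4$, $G$ satisfies \eqref{H}, and $j\geq cr$, then
\begin{equation}\label{OPT}
\boxed{\ |G|\leq M_r(j).\ }
\end{equation}
Equality holds if and only if, for a maximizing tuple in \eqref{MRJ}, $G$ is a product $G_1\times\dots\times G_m$ in which $G_a$ has $j_a$ junior elements and is of type $\frac{1}{j_a+1}(1,j_a)$, except that for odd $r$ the factor $G_1$ is a subgroup of $\SL(3,\C)$ without elements of height $2$. Such products exist for all $r$ and $j$, and they admit projective crepant resolutions.

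For $r=4$ the conclusions hold whenever $j\geq200$.
\end{theorem}

\begin{note}
(i) Theorem \ref{THMB} gives the largest Euler number of a crepant resolution of an $r$-dimensional Gorenstein abelian quotient singularity with $j\geq cr$ exceptional prime divisors. For fixed $r$ and $j\to\infty$, the ratio of the right-hand side of \eqref{DHZB} to $M_r(j)$ tends to $m^m/m!$.

\noindent(ii) The inequality \eqref{OPT} fails for every even $r\geq4$ and every $j$ with $1\leq j\leq 5r/2$ (Example \ref{RANGE}). So the hypothesis $j\geq cr$ can only be improved in the value of $c$. We do not compute an admissible $c$, and we do not determine the exact maximum for $j<cr$.
\end{note}

The paper is organized as follows. In \S\ref{GLOSS} we split off pairs of mutually inverse characters, and in \S\ref{SECOND} we prove Theorem \ref{THMA}. In \S\ref{TRACE} we show that a group satisfying \eqref{H} without such pairs has many elements of age well below $r/2$. This is a quantitative relative of the pairing results of Morrison--Stevens \cite{MS} and Batyrev--Hofscheier \cite{BH}, which also use the sawtooth function. Small odd dimensions need a further argument, given in \S\ref{ODD}. It passes from finite to closed subgroups of a torus, a device going back to Lawrence \cite{Law} and Borisov (see \cite{Bor}). Theorem \ref{THMB} is proved in \S\ref{OPTIMAL}, and triangulations are treated in Appendix \ref{APP}.

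\section{Ages, Characters and Pairs}\label{GLOSS}

\topic{General notation}
Let $\T=\R/\Z$. From now on we write groups additively and regard $G$ as a finite subgroup of $\{x\in\T^r\mid\sum_ix_i=0\}$. For any $x\in\T^r$, let $n_x=(n_{x,1},\dots,n_{x,r})$ be its representative in $[0,1)^r$. Age, support and height are defined as before. We put $\chi_i(x)=e^{2\pi\sqrt{-1}x_i}$.

The sawtooth function is $\saw{t}=t-\lfloor t\rfloor-\frac12$ for $t\notin\Z$, and $\saw{t}=0$ for $t\in\Z$. We have
\begin{equation}\label{AGE}
\age(x)+\age(-x)=\hgt(x),\qquad f(x):=\sum_{i=1}^r\saw{x_i}=\age(x)-\tfrac12\hgt(x).
\end{equation}
In dimensions two and three this gives
\begin{equation}\label{LOW}
|G|=j+1\quad(r=2),\qquad |G|=1+b_2+2b_3=2j+1-b_2\quad(r=3).
\end{equation}
If \eqref{H} holds, then counting multisets of junior elements gives
\begin{equation}\label{MULTI}
\sharp\{g\in G\mid\age(g)\leq t\}\leq\binom{j+t}{t}\qquad(t\in\Z_{\geq0}).
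\end{equation}

\begin{definition}
A \textit{pair} of $G$ is a set $\{i,i'\}$ of two distinct indices such that $\chi_i\chi_{i'}=1$ on $G$. If there is none, $G$ is called \textit{pair-free}.
\end{definition}

\begin{lemma}[Splitting Lemma]\label{SPLIT}
If $G$ satisfies \eqref{H}, then it is the product of $p\geq0$ two-dimensional groups and of a pair-free group $G'$ of dimension $r-2p$ which satisfies \eqref{H}. The junior elements of $G$ are those of the factors.
\end{lemma}

\begin{proof}
Let $\{i,i'\}$ be a pair and $u\in J$. Then $n_{u,i}+n_{u,i'}$ is an integer, hence $0$ or $1$. So $\supp(u)$ lies in $\{i,i'\}$ or in its complement. Since $J$ generates $G$, the group is the product of its subgroups supported on these two sets. Both inherit \eqref{H}, and ages add. Now repeat.
\end{proof}

\section{Second Existence Criterion via Supports}\label{SECOND}

\noindent The following count will be used both for groups and for triangulations.

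\begin{lemma}[Counting Lemma]\label{COUNT}
Let $r\geq4$, and let $U$ be as in \eqref{PHI}, with $j$ members, of which $b_k$ have a support of size $k$. Suppose that numbers $\ell_s(F)$, for $\varnothing\neq F\subseteq[r]$ and $0\leq s\leq|F|$, satisfy:
\begin{enumerate}
\item[(a)] $\ell_s(F)=\ell_{|F|-s}(F)$;
\item[(b)] $\ell_s(F)$ is at most the number of multisets of $s$ members of $U$ whose supports have union $F$.
\end{enumerate}
Then
\[
1+\sum_{F,s}\ell_s(F)\ \leq\ \Phi(U)\ \leq\ \mathfrak{f}_{r-1}(\CycP_r(r+j))-\sum_{k=2}^{r-1}(r-k)\,b_k-1.
\]
The second inequality is strict if $k(A)<r$ for some two-element set $A\subseteq U$.
\end{lemma}

\begin{proof}
By (a),
\[
\sum_s\ell_s(F)=\sum_{s\leq\lfloor|F|/2\rfloor}\ell_s(F)+\sum_{s\leq\lfloor(|F|-1)/2\rfloor}\ell_s(F).
\]
There are $\binom{t}{|A|}$ multisets of size at most $t$ with a given underlying set $A$. Applying (b) and summing over $F$, we obtain the first inequality.

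Put $\varphi(s,k)=\binom{\lfloor k/2\rfloor}{s}+\binom{\lfloor(k-1)/2\rfloor}{s}$. By Vandermonde's identity, the number \eqref{CYC} equals $\sum_{A\subseteq U}\varphi(|A|,r)$, where the empty set contributes $2$. Moreover $\varphi(1,k)=k-1$. Hence
\[
\mathfrak{f}_{r-1}(\CycP_r(r+j))-\Phi(U)=1+\sum_{k}(r-k)b_k+\sum_{|A|\geq2}\bigl[\varphi(|A|,r)-\varphi(|A|,k(A))\bigr].
\]
The terms of the last sum are non-negative, because $\varphi(s,k)$ is non-decreasing in $k$. The last assertion follows from $\varphi(2,r)-\varphi(2,r-1)=\lfloor r/2\rfloor-1>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THMA}]
Let $\ell_s(F)$ be the number of elements of $G$ with support $F$ and age $s$, and take $U=J$. The involution $g\mapsto-g$ gives the well-known symmetry (a), and \eqref{H} gives (b). Since $|G|=1+\sum_{F,s}\ell_s(F)$, the theorem follows from Lemma \ref{COUNT}.
\end{proof}

\begin{example}
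For the type $\frac19(1,2,3,3)$, inequality \eqref{DHZB} holds with equality \cite[Remark~9.6]{DHZ}. The three junior elements have the supports $\{1,2\}$, $\{1,2\}$ and $\{1,2,3,4\}$. So $\Phi(J)=1+5+2<9$, and Theorem \ref{THMA} excludes a crepant resolution.
\end{example}

\section{Pair-Free Groups I: Traces and Ages}\label{TRACE}

\noindent By \eqref{MULTI}, a group in which a sizeable share of the elements have small age is itself small. This section proves the following estimate, which is uniform in the dimension.

\begin{theorem}\label{DEV}
There are absolute constants $C_0\geq1$ and $\eta\in(0,\frac14]$ such that every pair-free group $G\subset\T^r$ satisfying \eqref{H} has at least $C_0^{-r}|G|$ elements of age at most $(\frac12-\eta)r$.
\end{theorem}

\noindent We first find one element whose trace is far from real. Put
\[
I=\{i\in[r]\mid\chi_i^2\neq1\text{ on }G\},\qquad S(g)=\sum_{i=1}^r\sin(2\pi g_i)=\Imag\sum_{i\in I}\chi_i(g).
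\]

\begin{lemma}[Trace Lemma]\label{TRLEM}
If $G$ is pair-free and satisfies \eqref{H}, then $\max_{G}S\geq\kappa|I|$, where $\kappa=10^{-9}$.
\end{lemma}

\begin{proof}
Let $\Sigma=\max_GS$. Since $S$ is odd, $|S|\leq\Sigma$. Put
\[
\varepsilon=10^{-5},\qquad B=4\Sigma/\varepsilon+4\pi^2\varepsilon|I|.
\]
Fix $x\in G$ and write $n_x=\sum_an_{u_a}$ with $u_a\in J$. Let $t_{ai}$ be the $i$-th coordinate of $n_{u_a}$, and let $z_{ai}=\chi_i(u_a)-1$. Then $|z_{ai}|=2\sin(\pi t_{ai})\leq2\pi t_{ai}$, so
\begin{equation}\label{ZSUM}
\sum_a|z_{ai}|\leq2\pi\quad\text{for each } i,\qquad\sum_i|z_{ai}|\leq2\pi\quad\text{for each } a.
\end{equation}
Define functions on $G$ by $W_a=\sum_{i\in I}z_{ai}\chi_i$ and $D_a=\Imag W_a$.

\step{First step} We claim that
\begin{equation}\label{DSUM}
\sum_a|D_a(g)|\leq B\qquad\text{for all } g\in G.
\end{equation}
Let $A$ be any set of indices $a$. Let $h$ be the random sum which contains each $u_a$, $a\in A$, independently with probability $\varepsilon$. Then $\mathbb{E}\chi_i(h)=\prod_{a\in A}(1+\varepsilon z_{ai})$, and all factors have modulus at most $1$. Telescoping twice and using \eqref{ZSUM}, we get
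\[
\Bigl|\mathbb{E}\chi_i(h)-1-\varepsilon\sum_{a\in A}z_{ai}\Bigr|\leq\varepsilon^2\sum_{a<b}|z_{ai}||z_{bi}|\leq2\pi^2\varepsilon^2.
\]
Multiply by $\chi_i(g)$, sum over $i\in I$, and take imaginary parts. This gives
\[
\varepsilon\Bigl|\sum_{a\in A}D_a(g)\Bigr|\leq|\mathbb{E}S(g+h)-S(g)|+2\pi^2\varepsilon^2|I|\leq\varepsilon B/2.
\]
Applying this to $A=\{a\mid D_a(g)\geq0\}$ and to its complement proves \eqref{DSUM}.

\step{Second step} At $g=0$, inequality \eqref{DSUM} yields
\begin{equation}\label{SIN1}
\sum_a\sum_{i\in I}\sin(2\pi t_{ai})\leq B.
\end{equation}
Next we average over $G$, and denote means by $\langle\cdot\rangle$. For all $i,i'\in I$, equal or not, the character $\chi_i\chi_{i'}$ is non-trivial. Hence $\langle W_a^2\rangle=0$. Equal characters $\chi_i$ have equal coefficients $z_{ai}$, so orthogonality gives
\[
\langle D_a^2\rangle=\tfrac12\langle|W_a|^2\rangle\geq\tfrac12\sum_{i\in I}|z_{ai}|^2=2\sum_{i\in I}\sin^2(\pi t_{ai}).
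\]
By \eqref{ZSUM} we have $|D_a|\leq2\pi$, so $\langle D_a^2\rangle\leq2\pi\langle|D_a|\rangle$. The mean of \eqref{DSUM} therefore yields
\begin{equation}\label{SIN2}
\sum_a\sum_{i\in I}\sin^2(\pi t_{ai})\leq\pi B.
\end{equation}

\step{Third step} Put
\[
\omega(t)=\sin(2\pi t)+8\sin^2(\pi t)=2\sin(\pi t)\bigl(\cos(\pi t)+4\sin(\pi t)\bigr).
\]
By \eqref{SIN1} and \eqref{SIN2},
\begin{equation}\label{OMEGA}
\sum_{i\in I}\sum_a\omega(t_{ai})\leq(1+8\pi)B.
\end{equation}
On $[0,\frac34]$ we have $2\sin(\pi t)\geq t$ and $\cos(\pi t)+4\sin(\pi t)\geq1$, so $\omega(t)\geq t$ there. Everywhere, $\omega\geq4-\sqrt{17}>-\frac18$. For each $i$, the numbers $t_{ai}$ add up to $n_{x,i}<1$, so at most one of them exceeds $\frac34$. Thus $\sum_a\omega(t_{ai})$ is at least $n_{x,i}$ if $n_{x,i}\leq\frac34$, and at least $-\frac18$ in any case.

Now let $x$ be uniformly distributed in $G$. For $i\in I$, the number $n_{x,i}$ is uniformly distributed in $\{0,\frac1q,\dots,\frac{q-1}q\}$, where $q\geq3$ is the order of $\chi_i$. It lies in $[\frac14,\frac34]$ with probability at least $\lfloor q/2\rfloor/q\geq\frac13$, and it exceeds $\frac34$ with probability at most $\frac14$. Averaging \eqref{OMEGA} over $x$, we find
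\[
(1+8\pi)B\geq\left(\tfrac1{12}-\tfrac1{32}\right)|I|,\qquad\text{hence}\quad B\geq|I|/600.
\]
As $4\pi^2\varepsilon<4\cdot10^{-4}$, it follows that $4\Sigma/\varepsilon\geq10^{-3}|I|$, and so $\Sigma\geq\kappa|I|$.
\end{proof}

\noindent The passage from traces to ages is provided by the following classical result, in which $\mu$ is the M\"obius function.

\begin{theorem}[Davenport \cite{Dav}]\label{DAV}
The series $\sum_{k\geq1}\frac{\mu(k)}{k}\saw{kt}$ converges to $-\frac1\pi\sin(2\pi t)$, uniformly for $t\in\R$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{DEV}]
Suppose first that $|I|\leq r/2$. The subgroup of elements supported in $I$ has index at most $2^r$. By \eqref{AGE}, at least half of its elements have age at most $r/4$. This gives at least $2^{-r-1}|G|$ such elements.

Now let $|I|>r/2$. By Lemma \ref{TRLEM} there is a $g_0\in G$ with $S(g_0)\geq\kappa r/2$. Put $Q=\lceil8\pi/\kappa\rceil$ and divide $[0,1)^r$ into $Q^r$ equal cubes. One of them contains at least $Q^{-r}|G|$ elements of $G$. Translate this set within $G$ so that one of its elements becomes $g_0$, and call the result $X$. Each element of $X$ differs from $g_0$ by at most $1/Q$ in each coordinate. Hence $S\geq\kappa r/2-2\pi r/Q\geq\kappa r/4$ on $X$.

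By Theorem \ref{DAV} there is an absolute constant $K\geq1$ such that
\[
\Bigl|\sin(2\pi t)+\pi\sum_{k=1}^K\frac{\mu(k)}{k}\saw{kt}\Bigr|\leq\frac\kappa8\qquad\text{for all } t.
\]
Summing over the coordinates of $g\in X$, we get $\pi\sum_{k=1}^K|f(kg)|\geq\kappa r/8$. Put $\eta=\kappa/(8\pi K)$. Since $f$ is odd, there is an integer $k$ with $1\leq|k|\leq K$ and $f(kg)\leq-\eta r$. By \eqref{AGE}, $\age(kg)\leq(\frac12-\eta)r$.

One value of $k$ serves for at least $|X|/(2K)$ elements $g$, and the fibres of $g\mapsto kg$ have at most $K^r$ elements. So at least $(2K)^{-1}(KQ)^{-r}|G|$ elements have age at most $(\frac12-\eta)r$. The constant $C_0=2K^2Q$ works in both cases.
\end{proof}

\section{Pair-Free Groups II: Odd Dimensions}\label{ODD}

\noindent We shall need many elements of age less than $m=\lfloor r/2\rfloor$. Theorem \ref{DEV} supplies them if $r$ is even or large. We now treat a fixed odd dimension, setting one five-dimensional family aside.

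\begin{definition}
A pair-free group $G\subset\T^5$ is \textit{exceptional} if, after renumbering the coordinates, $\chi_1^2\chi_3=\chi_2^2\chi_3=1$ and $\chi_3\neq1$ on $G$.
\end{definition}

\begin{proposition}\label{ODDPROP}
For each $r=2m+1\geq5$ there is an $\varepsilon_r>0$ such that every non-exceptional pair-free group $G\subset\T^r$ satisfying \eqref{H} has at least $\varepsilon_r|G|$ elements of age at most $m-1$.
\end{proposition}

\begin{proof}
Otherwise there is a sequence $G_\nu$ of such groups in which the proportion of elements of age at most $m-1$ tends to $0$.

\step{First step: the limit group} Let $L_\nu\subseteq\Z^r$ be the lattice of characters which are trivial on $G_\nu$. After passing to a subsequence, each vector of $\Z^r$ lies either in all but finitely many $L_\nu$ or in only finitely many. The vectors of the first kind form a subgroup $L$. Let $H\subseteq\T^r$ be the closed subgroup annihilated by $L$.

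Since $L$ is finitely generated, we may assume that $G_\nu\subseteq H$ for all $\nu$. In particular, $\chi_i\chi_{i'}\neq1$ on $H$ for $i\neq i'$. The uniform measures on the $G_\nu$ converge weakly to the Haar measure of $H$, because their Fourier coefficients converge. So every non-empty open subset of $H$ contains, for large $\nu$, a proportion of $G_\nu$ bounded away from $0$.

Let $V\subseteq\{v\in\R^r\mid\sum_iv_i=0\}$ be the tangent space of $H$. It is a rational subspace. Let $\lambda_i$ be the restriction of the $i$-th coordinate to $V$, and call $i$ \textit{moving} if $\lambda_i\neq0$. The set
\[
H^*=\{x\in H\mid x_i\neq0\text{ for all moving } i\}
\]
is symmetric, open and dense in $H$. For $x\in H^*$ and small $v\in V$ we have $n_{x+v}=n_x+v$. So the age is locally constant on $H^*$, and our assumption gives
\begin{equation}\label{MINAGE}
\age(x)\geq m\qquad\text{for all } x\in H^*.
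\end{equation}
Let $\Omega$ be the open set of points of $H^*$ having age $m$. By \eqref{AGE}, $H^*=\Omega\cup(-\Omega)$.

\step{Second step: private coordinates} Let $x\in\Omega$. Approximate $x$ by elements of the $G_\nu$ and decompose these by \eqref{H}. In the limit along a subsequence we get $n_x=u^1+\dots+u^m$, where each $u^a$ is a non-negative vector with coordinate sum $1$ representing a point of $H$. Let $P_a$ be the set of moving indices at which $u^a$ is the only non-zero summand.

Suppose that some $v\in V$ satisfies $v_i>0$ for all $i\in P_a$. For small $\varepsilon>0$, the vector $n_x-u^a+\varepsilon v$ then lies in $[0,1)^r$ and represents a point of $H^*$ of age $m-1$. This contradicts \eqref{MINAGE}. Therefore $|P_a|\geq2$, and if $|P_a|=2$, then the two forms $\lambda_i$, $i\in P_a$, are proportional.

The sets $P_a$ are disjoint. Put $Z=[r]\smallsetminus\bigcup_aP_a$, so that $u^a$ is supported in $P_a\cup Z$. There are two possibilities: either $|Z|=1$ and all $P_a$ have two elements, or $Z=\varnothing$, one $P_a$ has three elements, and the others have two.

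For $E\subseteq[r]$, let $H[E]$ and $V[E]$ consist of the elements of $H$ and $V$ supported in $E$. There are finitely many closed subgroups of the form $H[E_1]+\dots+H[E_m]$. Call $x\in\Omega$ \textit{generic} if it lies in none of those which have dimension less than $\dim H$. Generic points are dense in $\Omega$. For a generic $x$ we have
\[
V=V_1+\dots+V_m,\qquad\text{where } V_a=V[P_a\cup Z].
\]
For $i\in P_a$, the form $\lambda_i$ vanishes on $V_b$ for all $b\neq a$, and hence does not vanish on $V_a$. Consequently, forms belonging to different sets $P_a$ are not proportional.

\step{Third step: couples} A \textit{couple} is a set $P=\{i,i'\}$ of two moving indices whose forms are proportional to each other, but not to the form of any third moving index. For $x\in H^*$ put
\[
Y_P(x)=\saw{x_i}+\saw{x_{i'}}=n_{x,i}+n_{x,i'}-1.
\]
This vanishes if and only if $\chi_i\chi_{i'}(x)=1$.

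Let $x\in\Omega$ be generic. By the second step, a couple $P$ cannot meet two different sets $P_a$. It cannot meet $Z$ either: its other index would then lie in a two-element set $P_a$, which would supply a third proportional form. So $P\subseteq P_a$ for some $a$, and $n_{x,i}+n_{x,i'}=u^a_i+u^a_{i'}\leq1$. By continuity,
\begin{equation}\label{SIGN}
Y_P\leq0\ \text{ on } \Omega,\qquad Y_P\geq0\ \text{ on } {-\Omega}.
\end{equation}

From now on, fix the sets $P_a$, $Z$ and the spaces $V_a$ arising from one generic point. At least $m-1$ of the $P_a$ are couples. Indeed, if $Z=\varnothing$, then all two-element sets $P_a$ are couples. If $Z=\{z\}$, then $\lambda_z$ is a non-zero multiple of the forms of at most one $P_a$.

Suppose that two of them, $P_a$ and $P_b$, are couples. By \eqref{SIGN}, $Y_{P_a}Y_{P_b}\geq0$ on $H^*$. A group is not the union of two proper subgroups, and $H^*$ is dense. So there is an $x\in H^*$ with $Y_{P_a}(x)\neq0$ and $Y_{P_b}(x)\neq0$. Let $T$ be the subtorus of $H$ with tangent space $V_a$. On $x+T$ each coordinate is either constant or equidistributed, so almost all points of $x+T$ lie in $H^*$.

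On this coset $Y_{P_b}$ is constant, whereas $Y_{P_a}$ has mean zero and is continuous and non-zero at $x$. Thus $Y_{P_a}$ takes both signs on sets of positive measure, a contradiction. We conclude that $m=2$ and that exactly one of $P_1,P_2$ is a couple.

\step{Fourth step: dimension five} Let this couple be $P_2=\{4,5\}$, so that $P_1\cup Z=\{1,2,3\}$. If $Z=\{z\}$, then $\lambda_z$ is a non-zero multiple of the forms of $P_1$, since $P_1$ is not a couple. In either case none of $\lambda_1,\lambda_2,\lambda_3$ vanishes on $V_1$. After renumbering, $V_1$ therefore contains a vector $v=(p,q,-p-q,0,0)$ with coprime positive integers $p,q$. All indices are moving, so the age is $2$ on $\Omega$ and $3$ on $-\Omega$.

Let $x\in H^*$ with $\chi_4\chi_5(x)\neq1$. By \eqref{SIGN}, the sign of the non-zero constant $Y_{P_2}(x+tv)$ determines the age of $x+tv$. So this age takes a single value for all but finitely many $t\in\T$.

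As $t$ increases, the first two coordinates of $n_{x+tv}$ jump by $-1$ on the sets $\{t\mid x_1+pt=0\}$ and $\{t\mid x_2+qt=0\}$, respectively. The third jumps by $+1$ on $\{t\mid x_3-(p+q)t=0\}$. The jumps must cancel, so the first two sets lie in the third. They are cosets of the subgroups of $\T$ of orders $p$, $q$ and $p+q$. Hence $p$ and $q$ divide $p+q$. This forces $p=q=1$, and then
\[
2x_1+x_3=2x_2+x_3=0.
\]
By continuity these equations hold on the complement of $\ker(\chi_4\chi_5)$ in $H$. The complement of a proper subgroup generates the group, so they hold on $H$. Finally, $\chi_3\neq1$ on $H$, and hence on $G_\nu$ for large $\nu$. These $G_\nu$ are exceptional, contrary to our assumption.
\end{proof}

\begin{lemma}\label{EXC}
If $G$ is exceptional and satisfies \eqref{H}, then $|G|<M_5(j)$.
\end{lemma}

\begin{proof}
For $u\in J$, the numbers $2n_{u,1}+n_{u,3}$, $2n_{u,2}+n_{u,3}$ and $2n_{u,4}+2n_{u,5}$ are non-negative integers with sum $2$. So $n_u$ is of one of four kinds:
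\[
\begin{array}{llll}
\text{(I)} & (t,t,1-2t,0,0),\ \ 0<t\leq\frac12, & \text{(II)} & (0,0,0,s,1-s),\ \ 0<s<1,\\[3pt]
\text{(III)} & (\frac12,0,0,s,\frac12-s),\ \ 0\leq s\leq\frac12, & \text{(IV)} & (0,\frac12,0,s,\frac12-s),\ \ 0\leq s\leq\frac12.
\end{array}
\]
For $g\in G$ we have $g_4+g_5=g_1-g_2\in\{0,\frac12\}$. Since $G$ is pair-free, the elements of the form $(t,t,-2t,s,-s)$ constitute a subgroup $G^0$ of index $2$. Put
\[
A=\{t\in\T\mid(t,t,-2t,0,0)\in G\},\qquad B=\{s\in\T\mid(0,0,0,s,-s)\in G\},
\]
and let $\alpha=|A|$, $\beta=|B|$.

Consider $g\in G^0$ with $0<t<\frac12$. A decomposition \eqref{H} of $n_g$ has a summand $(t',t',1-2t',0,0)$ of kind (I). It satisfies $t'\leq t$ and $1-2t'\leq1-2t$, so $t'=t$. Hence $t\in A$ and $s\in B$. Such elements $g$ exist, because $\chi_3\neq1$ forces some junior element to have a non-zero third coordinate. Together with their negatives they form the complement of a proper subgroup of $G^0$, and so they generate $G^0$. Thus $G^0\cong A\times B$ and $|G|=2\alpha\beta$.

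Some junior element $u$ lies outside $G^0$. By symmetry we may assume that $n_u=(\frac12,0,0,s_0,\frac12-s_0)$. The first coordinates of the elements of $G$ form the cyclic group $A+\{0,\frac12\}$. Its least positive element is smaller than $\frac12$. By \eqref{H} it is the first coordinate of a junior element, which must be of kind (I). So it lies in $A$, and therefore $\frac12\in A$.

Since $2u\in G$, we have $2s_0\in B$. So the coset $s_0+B$ is symmetric, and at least $\beta/2$ of its points lie in $[0,\frac12]$. Each of them gives a junior element of kind (III) and, after adding $(\frac12,\frac12,0,0,0)$, one of kind (IV). There are $\alpha/2$ junior elements of kind (I) and $\beta-1$ of kind (II). Hence $j\geq\alpha/2+(2\beta-1)$, and
\[
M_5(j)\geq(\alpha+1)\cdot2\beta>|G|.\qedhere
\]
\end{proof}

\begin{corollary}\label{PF}
There are absolute constants $C\geq1$ and $\eta\in(0,\frac14]$ such that every non-exceptional pair-free group $G\subset\T^r$, $r\geq4$, satisfying \eqref{H} has
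\[
|G|\leq C^r\binom{j+t}{t},\qquad\text{where } t=\lfloor(1-\eta)m\rfloor.
\]
\end{corollary}

\begin{proof}
Take $\eta$ from Theorem \ref{DEV}. If $r$ is even or $m\geq1/(2\eta)$, then $(\frac12-\eta)r\leq(1-\eta)m$, and we apply Theorem \ref{DEV} and \eqref{MULTI}. For the finitely many remaining $r$ we have $m-1\leq(1-\eta)m$, and we apply Proposition \ref{ODDPROP} and \eqref{MULTI}.
\end{proof}

\section{The Optimal Bound}\label{OPTIMAL}

\noindent In dimension four, a direct computation gives explicit constants.

\begin{proposition}\label{FOUR}
If $G\subset\T^4$ is pair-free, then $|G|\leq\max\{51j,\,40j+80\}$.
\end{proposition}

\begin{proof}
Let $q$ be the largest order of a character $\chi_i$. By \eqref{LOW}, the orders of the four subgroups $\ker\chi_i$ add up to $4+2b_2+2b_3$. So one of them is at most $1+j/2$, and $|G|\leq q(1+j/2)$. We may therefore assume that $q>80$.

For indices whose characters have order $q$, write $i\to i'$ if $\chi_i\in\{\chi_{i'}^{-2},\chi_{i'}^{-3}\}$. If every such index had an outgoing arrow, there would be a cycle of length at most $4$. Then $q$ would divide $k-1$, where $k\neq1$ is a product of at most four factors $-2$ or $-3$. This is impossible for $q>80$. So let $\chi_i$ have order $q$, with no arrow leaving $i$.

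A character $\chi_{i'}$ of order $q'$ has the finite Fourier expansion
\[
\saw{g_{i'}}=\frac{\sqrt{-1}}{2q'}\sum_{k=1}^{q'-1}\cot\Bigl(\frac{\pi k}{q'}\Bigr)\chi_{i'}(g)^k,
\]
and $\chi_i$ can occur in it only if $q'=q$. The Fourier coefficient of $f$ at $\chi_i$ is thus $\frac{\sqrt{-1}}{2q}\sum\cot(\pi k/q)$, summed over the $i'$ for which $\chi_i=\chi_{i'}^k$ with $|k|<q/2$. The term $i'=i$ has $k=1$. Each of the at most three other terms has $k>0$ or $k\leq-4$. Since $|\cot(\pi k/q)|\leq\cot(\pi/q)/|k|$, the coefficient has modulus at least $\cot(\pi/q)/(8q)>2/51$.

On the other hand, $|f|\leq1$ on $G$, and $f(g)=0$ unless $g$ or $-g$ is junior. So the modulus is at most $2j/|G|$, and $|G|\leq51j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THMB}]
Split $G$ as in Lemma \ref{SPLIT}. Let the pair-free factor $G'$ have dimension $r'=r-2p$ and $j'$ junior elements, and put $m'=\lfloor r'/2\rfloor=m-p$.

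\step{First case: $r'\leq3$} Then $G$ is a product of $m$ groups of dimension two, except that one has dimension three if $r$ is odd. (If $r'=1$, attach the remaining coordinate to one of the two-dimensional factors.) Both \eqref{OPT} and the description of equality follow from \eqref{LOW}.

\step{Second case: $G'$ is exceptional} By Lemma \ref{EXC} we have $|G'|<M_5(j')$. Together with \eqref{LOW} and \eqref{MRJ}, this gives $|G|<M_r(j)$.

\step{Third case: $r'\geq4$ and $G'$ is not exceptional} Put $d=\lfloor j/m\rfloor+1$ and $\rho=1+1/d$. By Bernoulli's inequality, every integer $y\geq0$ satisfies
\[
y+1\leq d\rho^{\,y-(d-1)},
\]
with equality for $y\in\{d-1,d\}$. Since $j$ is a sum of $m$ numbers from $\{d-1,d\}$, we have $M_r(j)\geq d^m\rho^{\,j-m(d-1)}$. The product of the $p$ two-dimensional factors of $G$ has order at most $d^p\rho^{\,j-j'-p(d-1)}$. As $\rho^{d-1}\leq e$, it follows that
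\[
\frac{|G|}{M_r(j)}\leq|G'|\,\rho^{-j'}\Bigl(\frac ed\Bigr)^{m'}.
\]
Apply Corollary \ref{PF} to $G'$, with $t=\lfloor(1-\eta)m'\rfloor$. By the binomial theorem,
\[
\binom{j'+t}{t}\Bigl(\frac{d}{d+1}\Bigr)^{j'}\Bigl(\frac1{d+1}\Bigr)^{t}\leq1,
\]
so $|G'|\rho^{-j'}\leq C^{r'}(d+1)^t$. Using $r'\leq3m'$ and $d+1\leq2d$, we obtain
\[
\frac{|G|}{M_r(j)}\leq\bigl(2eC^3d^{-\eta}\bigr)^{m'}.
\]
Put $c=(2eC^3)^{1/\eta}$. If $j\geq cr$, then $d>j/m>c$, and hence $|G|<M_r(j)$.

\smallskip
For $r=4$ and $j\geq200$, either the first case applies or $G$ is pair-free. In the latter event, Proposition \ref{FOUR} gives $|G|\leq51j<\lfloor(j+2)^2/4\rfloor=M_4(j)$.

Finally, for $j_1\geq1$ the group of type $\frac1{2j_1+1}(1,1,2j_1-1)$ has $j_1$ junior elements and no element of height $2$. For $j_1=0$ take the trivial group. So the products in the theorem exist. Each factor has a projective crepant resolution, because lattice segments and lattice triangles have coherent basic triangulations. The product of these resolutions is a projective crepant resolution of $\C^r/G$.
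\end{proof}

\begin{example}[The range of validity]\label{RANGE}
For $\xi\geq1$, Mohri's singularity of type $\frac1{4\xi}(1,1,2\xi-1,2\xi-1)$ has a projective crepant resolution \cite[Examples~7.6\,(iii)]{DHZ}. Its junior elements are $\frac1{4\xi}(k,k,2\xi-k,2\xi-k)$ for odd $k$ with $0<k<2\xi$, so there are $\xi$ of them.

Let $r=2m\geq4$ and $1\leq j\leq5m$. The entries of a maximizing tuple in \eqref{MRJ} differ by at most $1$. So its two largest entries, say $j_1$ and $j_2$, have a sum $\xi$ with $1\leq\xi\leq10$, and
\[
(j_1+1)(j_2+1)\leq(\xi+2)^2/4<4\xi.
\]
Replace the two corresponding factors by Mohri's group. The resulting group has $j$ junior elements, admits a projective crepant resolution, and has order greater than $M_r(j)$.
\end{example}

\appendix

\section{Upper Bound Theorem for Triangulations of a Simplex}\label{APP}

\topic{Induced triangulations}
Let $\mathbf{s}$ be the simplex with vertex set $[r]$. An \textit{induced triangulation} of $\mathbf{s}$ \cite[Def.~A.17]{DHZ} is a simplicial complex $\mathcal{S}$, PL homeomorphic to $\mathbf{s}$ in such a way that each face $F\subseteq[r]$ corresponds to an induced subcomplex $\mathcal{S}_F$. Geometric triangulations are induced, and induced triangulations are quasigeometric in the sense of \cite{Sta}.

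For a vertex $v$ of $\mathcal{S}$, let $\supp(v)$ be the smallest $F$ with $v\in\mathcal{S}_F$. We identify $i\in[r]$ with the vertex having support $\{i\}$, and let $U$ be the set of all other vertices.

\begin{theorem}[UBT for the facets of simplex triangulations]\label{UBT}
Let $\mathcal{S}$ be an induced triangulation of $\mathbf{s}$, where $r\geq4$. Let $j=|U|$, and let $b_k$ be the number of vertices in the relative interiors of the $(k-1)$-dimensional faces of $\mathbf{s}$. Then
\[
\boxed{\ \mathfrak{f}_{r-1}(\mathcal{S})\ \leq\ \Phi(U)\ \leq\ \mathfrak{f}_{r-1}(\CycP_r(r+j))-\sum_{k=2}^{r-1}(r-k)\,b_k-1.\ }
\]
\end{theorem}

\noindent The cases $r\leq3$ are elementary \cite[Remark~A.21\,(i)]{DHZ}, so this proves \cite[Conj.~A.20]{DHZ} in all dimensions.

\topic{Local $h$-vectors}
The use of local $h$-vectors for this problem was proposed in \cite[Remark~A.21\,(iii)]{DHZ}. They are defined in terms of $h$-polynomials by
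\[
\sum_{s=0}^{|F|}\ell_s(F)\,t^s=\sum_{E\subseteq F}(-1)^{|F\smallsetminus E|}\,h(\mathcal{S}_E;t).
\]
Inverting this relation and putting $t=1$ gives
\begin{equation}\label{LOCAL}
\mathfrak{f}_{r-1}(\mathcal{S})=1+\sum_{F\neq\varnothing}\sum_s\ell_s(F).
\end{equation}

\begin{theorem}[{Stanley \cite[Thm.~3.3, Cor.~4.4, Thm.~4.6]{Sta}; see also \cite[\S2]{LPS}}]\label{STAN}
Let $\mathcal{S}$ be quasigeometric and $F\neq\varnothing$.

\noindent\emph{(i)} We have $\ell_s(F)=\ell_{|F|-s}(F)$.

\noindent\emph{(ii)} For $i\in F$, let $\theta_i$ be a generic linear combination of those variables $x_v$ of the face ring $\C[\mathcal{S}_F]$ for which $i\in\supp(v)$. Let $L_F$ be the image in $\C[\mathcal{S}_F]/(\theta_i\mid i\in F)$ of the ideal generated by the interior faces of $\mathcal{S}_F$. Then $\ell_s(F)$ is the dimension of the degree $s$ part of $L_F$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{UBT}]
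Say that a monomial in the variables of $\C[\mathcal{S}_F]$ \textit{covers} $F$ if the supports of its variables have union $F$. If the supports of the vertices of a face have union $E$, then the face lies in $\mathcal{S}_E$, since $\mathcal{S}_E$ is induced. So the monomial of an interior face of $\mathcal{S}_F$ covers $F$. Hence $L_F$ lies in the span of the monomials covering $F$.

For $i\in F$, the relation $\theta_i=0$ expresses $x_i$ as a linear combination of variables $x_u$ with $u\in U$ and $i\in\supp(u)\subseteq F$. Substituting these expressions turns a monomial covering $F$ into a linear combination of monomials of the same degree, which still cover $F$ and involve only vertices from $U$.

By Theorem \ref{STAN}\,(ii), the numbers $\ell_s(F)$ therefore satisfy condition (b) of Lemma \ref{COUNT}. Condition (a) is Theorem \ref{STAN}\,(i). Lemma \ref{COUNT} and \eqref{LOCAL} complete the proof.
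\end{proof}

\begin{remark}
The bound $\Phi(U)$ is attained by Schlegel diagrams of cyclic polytopes. It is also attained by the basic triangulations belonging to the extremal groups of Theorem \ref{THMB}. For these groups, a set $A$ contributes to \eqref{PHI} only if it contains at most one element of each factor. It then contributes $2$ if it meets a three-dimensional factor, and $1$ otherwise.
\end{remark}

\end{document}
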